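\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Absence of Lattice Discontinuities at Strain-Dependent Phase
Transitions in Epitaxial Films}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Epitaxial SrTiO$_3$ films order at a temperature that depends strongly
on strain, while their lattice constants show no sign of the
transition. We prove that such strain dependence is incompatible with
an ordinary first-order lattice anomaly. For a classical anharmonic
film on an elastic substrate, the equilibrium in-plane stress is a
continuous function of temperature, misfit and normal load, with the
optimal modulus of continuity $[\ln(1/\delta)]^{-1/2}$. The bound is
independent of film thickness, includes thermal fluctuations and
quenched disorder, and assumes nothing about the domain structure.
Lines of first-order transitions are therefore confined to constant
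temperature in the strain-temperature plane. Internal order, such as
octahedral rotation, is not prevented. A singular slope of the lattice
constant is not excluded, and cannot be in this generality.
\end{abstract}

\maketitle

Many uses of perovskite oxides rely on a nearby phase transition, and
most devices require the material as an epitaxial film. The substrate
then fixes the in-plane dimensions of the lattice. This can move a
transition by hundreds of degrees and change its character. Because the
outcome also depends on thickness, defects and domains, it is useful to
know which consequences of clamping hold for all films.

SrTiO$_3$ (STO) is the standard test case. Near 105~K the TiO$_6$
octahedra of the bulk crystal begin to rotate, and the cell becomes
tetragonal as they do so~\cite{Mul68}. In films 50 to 1000~nm thick,
He \textit{et al.}~\cite{He03} found that strain raises T$_C$ by up to
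50~K, but they detected no anomaly in the lattice constants. They
concluded that clamping separates the internal order from the shape of
the cell, and suggested that the first-order transition of BaTiO$_3$
(BTO) loses its lattice jump for the same reason. They also noted that
NdNiO$_3$ films keep a step in the out-of-plane constant $c$, and asked
what distinguishes the two behaviors.

Existing theories of this question treat a homogeneous
film~\cite{Per98,Per00} or compare the energies of chosen domain
patterns~\cite{Mar81,Ale88,Roy98,Kag00,Kou00}. In this paper we work
with the full partition function and show that the in-plane stress of
an equilibrium film never jumps. The two observations on STO then
become related by a general rule: where T$_C$ varies with misfit, the
entropy and $c$ pass through an ordinary transition continuously. The
work is entirely theoretical.

The films considered have $h$ layers and $N\times N$ periodic columns,
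with $N$ a power of two. We use lattice units and set $k_B=1$. Sites are
$r=(x,z)$ with $1\le z\le h$, their number is $\Omega=N^2h$, and $z=0$ is
the surface of the substrate. Each site has a displacement
$u\in\mathbb R^3$, and $u_0=u(\cdot,0)$ has zero mean. The local
distortion is $A_r=\varepsilon+\nabla u$, where $\varepsilon$ is the
in-plane misfit tensor. We take forward differences in the plane and
$\nabla_3u=u(x,z)-u(x,z-1)$. Each film site also carries internal
variables $\phi_r$, such as rotations and polar displacements. These are
finitely many real numbers $\phi_{r,i}$ and a label from a finite set.
Their size is measured by $w_r=\sum_i|\phi_{r,i}|^{\gamma_i}$, with
fixed $\gamma_i\ge2$. Under a normal load $p$ the energy is
\begin{equation}
H=\sum_r(V_r+pA_{r,33})
+\tfrac12\sum_k\big(\hat u_0^\dagger D\hat u_0
+\hat P^\dagger\Pi\hat P\big),
\label{H}
\end{equation}
where a hat denotes the unitary Fourier transform in $x$.

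The potential $V_r$ is a function of $A$ and $\phi$ within a distance
$R$ of $r$, and need not be convex. It may depend on $z$, which allows
for buffer layers and surfaces. It may also depend on quenched disorder
whose distribution is invariant under in-plane translations. Let $W_r$
be the sum of $1+|A|^2+w$ over the sites within $R$ of $r$. We require
\begin{equation}
|V_r|\le MW_r,\quad |\partial_AV_r|\le MW_r^{1/2},\quad
|\partial_A^2V_r|\le M.
\label{V}
\end{equation}
The matrix $D(k)$ is the surface stiffness of the substrate. For an
elastic half-space of any symmetry it is positive and of degree one in
$k$. The optional last term of Eq.~(\ref{H}) is the electrostatic energy
of a polarization $P_r=P(\phi_r)$, with $|P_r|^2\le M(1+w_r)$, between
short-circuited electrodes. Both kernels are Hermitian, periodic in $k$
and real in position space. With $d_\alpha=e^{ik_\alpha}-1$ and
$\kappa^2=|d_1|^2+|d_2|^2$, we use only
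\begin{equation}
D\ge b\kappa,\quad \|\partial_k^jD\|\le M\kappa^{1-j},\quad
\|\partial_k^j\Pi\|\le Mh^j
\label{D}
\end{equation}
for $j=0,1,2$ and some $b>0$. Finally, the system is stable:
\begin{equation}
H\ge b\sum_r(|A_r|^2+w_r)-M\Omega .
\label{stab}
\end{equation}
We check below that the usual lattice Landau models meet these
conditions.

The parameters $\lambda=(\varepsilon,T,p)$ range over
$|\varepsilon|,|p|\le M$ and $0<T\le M$. Brackets denote the thermal and
disorder average. The local stress is $\sigma_r=\partial H/\partial A_r$,
and $\bar\sigma$ consists of the two in-plane columns of
$\Omega^{-1}\sum_r\langle\sigma_r\rangle$. The mean out-of-plane lattice
constant is $c=1+\Omega^{-1}\sum_r\langle A_{r,33}\rangle$. The letter
$C$ stands for constants that depend on $b$, $M$, $R$ and the type of
internal variables, but never on $h$, $N$ or $\lambda$.

\textbf{Theorem.} \textit{Let
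$\delta=|\varepsilon-\varepsilon'|+|p-p'|+|\ln(T/T')|+h/N$. If
$\delta\le1/2$, then}
\begin{equation}
|\bar\sigma(\lambda)-\bar\sigma(\lambda')|
\le\frac{C}{\sqrt{\ln(1/\delta)}}\,.
\label{main}
\end{equation}

The physical idea is Marchenko's~\cite{Mar81}. A boundary between states
of different stress exerts a line force on the substrate, and the
resulting relaxation energy grows logarithmically with the boundary
spacing $L$. The difficulty is to join two unknown, fluctuating states
at a cost that contains no competing logarithm. We do this by exchanging
stripes between them in variables for which the substrate energy is
local. Below, $|\cdot|$ and $(\cdot,\cdot)$ applied to fields include
the sum over sites.

We first introduce these variables. With $g=(1+\kappa)^{-1}$, write
\begin{equation}
\hat u(k,z)=g^zD^{-1/2}\hat\xi_0+\hat v,\quad
\hat v=(\kappa^2+K)^{-1/2}\hat\xi_1 .
\label{xi}
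\end{equation}
Here $v$ vanishes at $z=0$, and $K=\nabla_3^\dagger\nabla_3$ acts on
such functions. At $k=0$ the first term is omitted and $\hat\xi_0(0)$ is
added as an independent Gaussian variable, so that the substrate energy
is $|\xi_0|^2/2$. The real field $\xi=(\xi_0,\xi_1)$ is unconstrained,
and $\nabla u=G\xi=G_0\xi_0+G_1\xi_1$.

Since $|v|^2\le h^2|\nabla_3v|^2$, the eigenvalues $\omega^2$ of $K$ are
at least $h^{-2}$. On each eigenvector, $G_1$ is the unit vector
$(d_1,d_2,\omega)/(\kappa^2+\omega^2)^{1/2}$. Hence $G_1$ is an isometry
and $\|\partial_k^jG_1\|\le Ch^j$. The same construction for a potential
vanishing on both faces gives the electrostatic kernel as
$\Pi\propto G_1G_1^\dagger$, which accounts for the last bound in
Eq.~(\ref{D}). In layer $z$ we have
$G_0=(d_1,d_2,-\kappa)g^zD^{-1/2}$. From $\sum_zg^{2z}\le1/(2\kappa)$
and $(z\kappa)^jg^z\le C$ it follows that
\begin{equation}
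\|G_0\|\le C,\qquad \|\partial_k^jG_0\|\le Ch^{1/2}\kappa^{1/2-j}
\label{G0}
\end{equation}
for $j=0,1,2$, with $G_0(0)=0$.

Two bounds on fluctuations are needed. Put
$\mathcal E=\Omega+|\xi|^2+\sum_rw_r$. Equations
(\ref{V})--(\ref{stab}) and $|\xi_1|\le|\nabla u|+C|\xi_0|$ give
$\mathcal E/C-C\Omega\le H\le C\mathcal E$. Integrating these bounds by
rescaling each variable, the partition function obeys
$Z(2T)/Z(T)\le e^{C\Omega(1+1/T)}$ for every disorder realization. This
ratio is the thermal average of $e^{H/2T}$, so Jensen's inequality gives
\begin{equation}
\langle\mathcal E\rangle\le C\Omega,\qquad
\langle|\sigma|^2\rangle\le C\Omega .
\label{ap1}
\end{equation}
Next let $I=\sum_{k\ne0}\langle|\hat\xi_0|^2\rangle/\kappa$. We have
$\partial H/\partial\xi_0=\xi_0+G_0^\dagger\sigma$, and integration by
parts gives
\[
\sum_{k\ne0}\kappa^{-1}\big\langle\hat\xi_0^\dagger
(\hat\xi_0+G_0^\dagger\hat\sigma)\big\rangle
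=3T\sum_{k\ne0}\kappa^{-1}\le CN^2 .
\]
By Eqs.~(\ref{G0}) and (\ref{ap1}), $I\le CN^2+C(Ih\Omega)^{1/2}$.
Therefore
\begin{equation}
I\le Ch\Omega .
\label{ap2}
\end{equation}

We now make the exchange. Let $L$ be a power of two with
$4h\le L\le N/2$, and let $\chi(x_1)=\pm1$ be a square wave of period
$2L$. Its Fourier coefficients $\chi_q$ lie at $q=\pi n/L$, with $n$ odd
and $|n|<L$. Writing $d_q=e^{iq}-1$, their weights are
\begin{equation}
\rho_q=|\chi_q|^2=\frac{4}{L^2|d_q|^2},\qquad \sum_q\rho_q=1 .
\label{rho}
\end{equation}
Draw thermal configurations $X$ at $\lambda$ and $Y$ at $\lambda'$,
independently but with the same disorder. Exchange their variables
$(\xi,\phi)$ in all columns with $\chi=-1$. Then add a nonrandom
displacement $a(x_1)$, of zero mean and the same for all $z\ge0$, to the
first copy and subtract it from the second. Call the results $X'$ and
$Y'$. We will choose $a$ so that
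\begin{equation}
(a,Da)+|\nabla a|^2\le C\Omega ,
\label{asize}
\end{equation}
which keeps $\langle\mathcal E\rangle\le C\Omega$ for $X'$ and $Y'$.

The map $(X,Y)\to(X',Y')$ preserves the integration measure, so the
ratio of new to old Boltzmann weights has mean one. By Jensen's
inequality,
\[
\Big\langle H_\lambda(X')-H_\lambda(X)
+\frac{T}{T'}\big[H_{\lambda'}(Y')-H_{\lambda'}(Y)\big]\Big\rangle\ge0 .
\]
Moreover $|(T/T')H_{\lambda'}-H_\lambda|\le C\delta\mathcal E$.
Evaluating all energies and stresses at $\lambda$ from now on, the total
energy change $\Delta H$ of the two copies thus satisfies
\begin{equation}
\langle\Delta H\rangle\ge-C\delta\Omega .
\label{lower}
\end{equation}

To bound $\Delta H$ from above, set $\zeta=(\xi^X-\xi^Y)/2$ and
$\Delta\sigma=\sigma^X-\sigma^Y$. The substrate energy changes by
$(a,Da)+2(\chi\zeta_0,D^{1/2}a)$. The second term has zero mean, because
$\langle\zeta_0\rangle=0$ by translation invariance.

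In the film, let $X^\circ$ and $Y^\circ$ be obtained by exchanging the
fields $(A,\phi)$ themselves. The distortions in $X'$ and $Y'$ differ
from these by $+\eta$ and $-\eta$, where
\begin{equation}
\eta=[G,\chi]\zeta+\nabla a .
\end{equation}
The total short-range energy of $X^\circ$ and $Y^\circ$ differs from
that of $X$ and $Y$ only within $2R$ of a stripe boundary, a fraction
$C/L$ of the columns. Likewise
$\sigma(X^\circ)-\sigma(Y^\circ)=\chi\Delta\sigma+y$, with $y$ supported
in those columns. By Eqs.~(\ref{V}) and (\ref{ap1}) and translation
invariance, the mean energy difference and $\langle|y|^2\rangle$ are at
most $C\Omega/L$. A Taylor expansion in $\eta$, together with
$(y,\eta)\le|y|^2+|\eta|^2$, gives
\begin{align}
\langle\Delta H\rangle\le{}&\langle(\chi\Delta\sigma,\eta)\rangle
+C\langle|\eta|^2\rangle+(a,Da)\nonumber\\
&+\langle\Delta H_P\rangle+C\Omega/L .
\label{upper}
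\end{align}
The electrostatic change is
$\Delta H_P=(\chi Q,\Pi\chi Q)-(Q,\Pi Q)$, with $Q=(P^X-P^Y)/2$.

For a kernel $F$, with $q$ directed along $x_1$, define
\begin{align*}
F^{(1)}(k)&=\sum_q\rho_q\,[F(k+q)-F(k)],\\
F^{(2)}(k)&=\sum_q\rho_q\,\|F(k+q)-F(k)\|^2 .
\end{align*}
The joint distribution of $X$ and $Y$ is translation invariant, so
different wave vectors are uncorrelated. For $i=0,1$ this yields
\begin{align}
\langle(\chi\Delta\sigma,[G_i,\chi]\zeta_i)\rangle
&=\sum_k\langle\Delta\hat\sigma^\dagger G_i^{(1)}\hat\zeta_i\rangle,
\nonumber\\
\langle|[G_i,\chi]\zeta_i|^2\rangle
&\le\sum_kG_i^{(2)}\langle|\hat\zeta_i|^2\rangle,\label{three}\\
\langle\Delta H_P\rangle
&=\sum_k\langle\hat Q^\dagger\Pi^{(1)}\hat Q\rangle .\nonumber
\end{align}
Equation (\ref{rho}) gives $\rho_q\le\pi^2/(Lq)^2$. For any $t>0$ and
$\nu=0$ or $1/2$, it follows that
\begin{equation}
\sum_{|q|\le t}\rho_qq^2\le\frac{Ct}{L},\qquad
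\sum_{|q|>t}\rho_q|q|^\nu\le\frac{Ct^{\nu-1}}{L}.
\label{sums}
\end{equation}
We claim that
\begin{equation}
\|F^{(1)}\|+F^{(2)}\le C\ell/L,
\label{comm}
\end{equation}
where $\ell=h$ for $G_1$ and $\Pi$, and $\ell=(h/\kappa)^{1/2}$ for
$G_0$.

Terms linear in $q$ cancel in $F^{(1)}$, since $\rho_q=\rho_{-q}$. For
$G_1$ and $\Pi$, use the derivative bounds when $|q|\le1/h$ and the norm
bound otherwise. For $G_0^{(1)}$, split the sum at $t=\kappa/2$. Below
this value the symmetric second difference is at most
$Ch^{1/2}\kappa^{-3/2}q^2$. Above it, each difference is at most
$Ch^{1/2}|q|^{1/2}$. By Eq.~(\ref{sums}), both parts sum to $C\ell/L$ or
less. For $G_0^{(2)}$, the same two ranges show that
$\|G_0(k+q)-G_0(k)\|\le C\min(\ell|q|,1)$, and we split at $t=1/\ell$.
At $k=0$ we set $\ell=L$ for $G_0$, which makes Eq.~(\ref{comm})
trivial.

Equations (\ref{ap1}) and (\ref{ap2}), with
$\langle|\hat\xi_0(0)|^2\rangle=3T$ and $L\le N$, show that
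$\sum_k\ell^2\langle|\hat\zeta_i|^2\rangle\le Ch^2\Omega$. By the
Cauchy--Schwarz inequality, each expression in Eq.~(\ref{three}) is then
at most $Ch\Omega/L$. The cost of the exchange contains no logarithm.

The gain comes from $a$. Let $\tau$ be the first column of
$\Omega^{-1}\sum_r\langle\Delta\sigma_r\rangle$. It is bounded, and it
equals the first column of $\bar\sigma(\lambda)-\bar\sigma(\lambda')$ up
to $C\delta$. For a constant $0<\theta\le1$ choose
\[
a=-\theta h\tau\sum_{|q|\le1/h}\chi_q\frac{|d_q|}{d_q}e^{iqx_1},\qquad
S=\sum_{|q|\le1/h}\rho_q|d_q| .
\]
Direct substitution, using $h|d_q|\le1$, gives
\begin{align*}
\langle(\chi\Delta\sigma,\nabla a)\rangle
&=-\theta h\Omega|\tau|^2S,\\
(a,Da)+|\nabla a|^2&\le C\theta^2h\Omega|\tau|^2S .
\end{align*}
Since $hS\le1$, Eq.~(\ref{asize}) holds. By Eq.~(\ref{rho}), $S$ is at
least $8/(\pi L)$ times the sum of $1/n$ over positive odd
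$n\le L/(\pi h)$. Thus $S\ge\ln(L/h)/(2L)$. We fix $\theta$ so small
that the quadratic terms in Eq.~(\ref{upper}) use at most half of the
linear gain. Comparison with Eq.~(\ref{lower}) leaves
\begin{equation}
|\tau|^2\ln(L/h)\le C(1+\delta L/h).
\end{equation}
For $\delta\le1/16$, take the largest power of two $L\le h/(2\delta)$.
Then $4h\le L\le N/2$ and $\ln(L/h)\ge\frac12\ln(1/\delta)$. For larger
$\delta$, the boundedness of $\bar\sigma$ suffices. Stripes normal to
$x_2$ give the second column, and the theorem is proved.

We turn to the phase diagram. Let $f=-T\ln Z/\Omega$, averaged over
disorder. The Hessian of $\ln Z$ in $\lambda$ is a covariance matrix
plus a term of order $\Omega$. Hence $\psi=-f/T+C'|\lambda|^2$ is convex
and bounded on any parameter box with $T$ bounded away from zero, for a
suitable $C'$. Every sequence of films with $h/N\to0$ therefore has a
subsequence on which $f$ converges, and what follows holds for each such
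limit. The thickness may stay fixed or diverge. By the theorem,
$\partial f/\partial\varepsilon$ exists and is continuous in the limit.

Suppose a transition lies on a smooth surface
$T=T_C(\varepsilon,p)$, with $f$ continuously differentiable up to it
from each side. Continuity of $f$ relates the jumps of stress, entropy
$s$ and $c$:
\begin{equation}
[\![\partial_\varepsilon f]\!]=[\![s]\!]\,\partial_\varepsilon T_C,\qquad
[\![c]\!]=[\![s]\!]\,\partial_pT_C .
\label{cc}
\end{equation}
The left side of the first equation is zero. Wherever $T_C$ has a
nonzero strain derivative, neither $s$ nor $c$ can jump. A version of
this rule holds with no assumption of smoothness.

\textbf{Corollary 1.} \textit{Let the misfit be biaxial, of size
$\varepsilon_m$. At every load, the temperatures at which there is
latent heat for at least one $\varepsilon_m$ form a set of measure zero.
At almost every load, so do the temperatures at which $c$ is
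discontinuous for at least one $\varepsilon_m$. Any continuous line
$T_C(\varepsilon_m)$ of such transitions is then horizontal.}

To prove this, fix $p$ and a parameter box. For rationals $\mu<\mu'$,
consider the points $(\varepsilon_m,T)$ at which both numbers lie
between the one-sided $T$ derivatives of $\psi$. Countably many such
sets contain all points with latent heat. For two points in one set,
monotonicity of the subgradients of a convex function gives
\[
(\mu'-\mu)|T_1-T_2|\le
|\psi_\varepsilon(1)-\psi_\varepsilon(2)|\,
|\varepsilon_{m1}-\varepsilon_{m2}| ,
\]
where $\psi_\varepsilon=\partial\psi/\partial\varepsilon_m$. Since
$\psi_\varepsilon$ is bounded and uniformly continuous, $|T_1-T_2|$ is
uniformly $o(|\varepsilon_{m1}-\varepsilon_{m2}|)$. Divide the misfit
interval into $n$ equal parts. The temperatures arising from each part
span a length $o(1/n)$, so their total measure is zero.

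The same argument applies with $T$ and $p$ interchanged. The pairs
$(T,p)$ at which $\psi$ has a corner in either variable, for some
$\varepsilon_m$, form a countable union of compact sets. By Fubini's
theorem, at almost every $p$ the corresponding temperatures have measure
zero. Elsewhere $\psi$ is differentiable and $c=1+\partial_pf$ is
continuous. Finally, the temperatures on a continuous line form an
interval, and an interval of measure zero is a point.

More can be said for the usual model of a perovskite,
\begin{equation}
V_r=\tfrac12(e_r-e^0_r)\cdot\mathsf C(e_r-e^0_r)+U_r(\phi).
\label{hooke}
\end{equation}
Here $e$ is the symmetric part of $A$, $\mathsf C$ is a uniform positive
elastic tensor, and $e^0(\phi_r)$ is the spontaneous strain. We take
$|e^0_r|^2\le M(1+w_r)$, $\Pi\ge0$, and a short-range Landau energy
$\sum_rU_r$ that grows like $\sum_rw_r$.

Equation (\ref{V}) is then immediate, and Eq.~(\ref{stab}) is Korn's
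inequality. By Eqs.~(\ref{xi}) and (\ref{G0}) it need only be checked
for $v$, at each $k$. The components $e_{\alpha\beta}$ and $e_{33}$ of
its strain control $\kappa|v_\parallel|$ and $|\nabla_3v_3|$. The
remainder, $E=\kappa^2|v_3|^2+|\nabla_3v_\parallel|^2$, differs from
$4\sum_\alpha|e_{\alpha3}|^2$ by a cross term. Summation by parts and
$|v_i(h)|^2\le2|v_i||\nabla_3v_i|$ bound that term by
$C|e|(|e|+E^{1/2})$. Hence $E\le C|e|^2$, uniformly in $h$.

\textbf{Corollary 2.} \textit{In the model (\ref{hooke}), the mean
in-plane spontaneous strain and $c-\bar e^0_{33}$ obey the bound
(\ref{main}). If $e^0$ is a scalar function of $\phi$ times a fixed
tensor with a nonzero in-plane part, then $c$ itself obeys
(\ref{main}), at every load.}

Indeed, integration by parts in the uniform displacement of the layers
above a given height fixes the mean elastic stress components $i3$ at
$-p\delta_{i3}$. The other components obey Eq.~(\ref{main}). So does
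$\bar e-\bar e^0$, by Hooke's law, and the in-plane part of $\bar e$ is
exactly $\varepsilon$. This proves the first statement. In the second
case the in-plane part of $\bar e^0$ determines $\bar e^0_{33}$. In
general, $c$ can jump only through a transformation whose net in-plane
spontaneous strain is zero.

Simple examples mark the limits of these results. Take $h=1$,
$D=\kappa$, no electrostatic term and a label $s_x=\pm1$. Let $n_x$
count the unlike bonds from $x$ in the two forward directions, and put
$B=\sum_xn_x$.

First, the exponent in Eq.~(\ref{main}) is optimal for our class. Let
$V=\frac12|A|^2-\gamma sA_{11}+n_x$ and $p=0$. The hypotheses hold
uniformly for $0<\gamma\le1/4$. Integrating out $u$ leaves
\[
B-\gamma\varepsilon_{11}\sum_xs_x
-\tfrac12\gamma^2\sum_k\Gamma(k)|\hat s|^2,
\]
where $\Gamma=|d_1|^2/[\kappa^2+\kappa/(1+\kappa)]\le4\kappa$. A shift
by $j$ sites along an axis changes $s$ by at most $4jB$ in squared norm.
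Averaging over $1\le j\le C/t$ gives
$\sum_{\kappa>t}|\hat s|^2\le CB/t$. Integrating over $t$, for any
$\Lambda\ge1$,
\[
\sum_k\kappa|\hat s|^2\le CB\ln(3\Lambda)+4n_-/\Lambda ,
\]
where $n_-$ is the number of negative labels. Take
$\Lambda=e^{a_0/\gamma^2}$, with $a_0$ a small constant and $\gamma$
small. Then $s\equiv\pm1$ is the unique ground state at
$\varepsilon_{11}=\pm1/\Lambda$. For $N\ge\Lambda$ and $T\to0$, the
stress changes by nearly $2\gamma=2(a_0/\ln\Lambda)^{1/2}$ while
$\delta\le3/\Lambda$.

Second, horizontal first-order lines do occur. Let
$V=\frac12|\nabla_3u-\gamma s\hat z|^2+Jn_x+E_0(s+1)/2$, and let the
state $s=+1$ be doubly degenerate. The labels then form an Ising model
in a field that vanishes at $T=(E_0+2p\gamma)/\ln2$. If this temperature
is positive and below the Onsager value
$J/\ln(1+\sqrt2)$~\cite{Ons44}, then $c=1-p+\gamma\langle s\rangle$
jumps there, whatever the misfit.

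Third, internal order survives. Let $s$ be the staggered sense of an
octahedral rotation and $V=\frac12|A|^2+J(A)n_x$, where $J\ge J_->0$ and
$J$ is bounded together with two derivatives. At fixed $u$ this is a
ferromagnet. Its correlations increase with the couplings by Griffiths'
inequality~\cite{Gri67}, so there is long-range rotational order for
$T<J_-/\ln(1+\sqrt2)$. In contrast, the theorem forbids a spontaneous
difference between $\bar\sigma_{11}$ and $\bar\sigma_{22}$ in any film
with equivalent in-plane axes. In this precise sense the film can break
an internal symmetry but not that of its in-plane shape.

Last, continuity of $c$ cannot be improved to a bounded slope. For
$V=\frac12|\nabla_3u-\gamma n_x\hat z|^2+Jn_x$, the constant $c$ follows
the Ising energy, whose slope diverges logarithmically. Our result
therefore does not explain why no change of slope was resolved in
STO~\cite{He03,He04}, where the bulk transition is already continuous.
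It also concerns only classical equilibrium, and since $C$ is not
evaluated it gives no numerical width for a transition.

Several earlier results lie close to ours. The logarithmic energy of a
stress boundary was found for crystal surfaces by Marchenko~\cite{Mar81}
and by Alerhand \textit{et al.}~\cite{Ale88}, and Spivak and
Kivelson~\cite{Spi04} argued similarly for electron layers. Two-phase
states of thick films were described by Roytburd~\cite{Roy98} and
Kaganer \textit{et al.}~\cite{Kag00}. Levanyuk \textit{et
al.}~\cite{Lev17} stress that the thin and thick limits rest on separate
arguments. On the rigorous side, van Enter~\cite{Ent81} and Biskup,
Chayes and Kivelson~\cite{Bis07} showed that long-range antialigning
pair forces destroy spontaneous magnetization in Ising models.
Continuity of stress is also known for relaxed bulk energies at zero
temperature~\cite{Bal00}. Exchanging two replicas in a region is a
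familiar device~\cite{She05}. What is added here is the exchange in the
variables (\ref{xi}) and the estimate (\ref{comm}). They treat anharmonic
films, which have no effective pair interaction, and give one bound for
all thicknesses.

The consequences are strongest for materials with a first-order bulk
transition. For BTO, homogeneous Landau theory makes the film transition
continuous through a change of sign of the quartic
coefficient~\cite{Per98}. The Curie temperature of BTO depends strongly
on misfit~\cite{Cho04}, so for a short-circuited film Eq.~(\ref{cc})
removes the jump regardless of that sign. This agrees with the smooth
lattice constants reported for BTO films~\cite{Ter92}. More generally, a
sloping first-order line in a calculated strain-temperature diagram
cannot be an exact equilibrium feature of a film in our class. The
statement refers to film averages. Individual domains may still show a
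step, as in a PbTiO$_3$ film recently found to transform over a 12~K
coexistence range~\cite{Kop26}.

For NdNiO$_3$ the result gives a definite test. A 60~nm film shows a
volume step of 0.053\%, compared with 0.23\% in the bulk~\cite{He04}.
This can be an ordinary equilibrium discontinuity only if the in-plane
stress is unchanged across it and its temperature is independent of
misfit. The film transforms some 60~K below the bulk, which suggests
otherwise. In that case the step must be either a steep but continuous
conversion or a nonequilibrium effect. Measuring the substrate curvature
through the transition, on films of different misfit, would decide
whether the two conditions are met.

\end{document}
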